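\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
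\newcommand{\mg}{\mathfrak m}
\newcommand{\thg}{\widetilde{\mathfrak h}}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Optimal representations of nilpotent Lie algebras]
{Optimal faithful representations of infinite-dimensional nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least possible nilpotency index in Birkhoff's embedding theorem for
locally convex Lie algebras of nilpotency class $N$. For $N\ge3$ it is the
largest odd integer not exceeding $N$. More generally, we determine all the
polynomial identities that can be required of faithful continuous
representations of these algebras. We also construct a metabelian Banach-Lie
algebra with no faithful bounded representation, and deduce that no identity
weaker than nilpotency guarantees such a representation.
\end{abstract}

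\maketitle

\section{Introduction}

This paper determines how small the nilpotency index can be made in the
infinite-dimensional version of Birkhoff's embedding theorem. Let $\g$ be a
locally convex Lie algebra of class at most $N$, that is, all brackets of $N+1$
elements vanish. Answering a question of K.-H.~Neeb
\cite[Probl.~VII.2 and VIII.6(b)]{Ne06}, I.~Belti\c t\u a and D.~Belti\c t\u a
\cite[Th.~2.13]{BB15} constructed a faithful representation $\de\lambda_G$ of
$\g$ such that $\de\lambda_G(x)^{2^{N-1}N+1}=0$ for all $x\in\g$. We lower this
exponent to
\begin{equation}\label{mN}
m(N)=\begin{cases}
2&\text{if }N\le2,\\
N&\text{if $N\ge3$ is odd},\\
N-1&\text{if $N\ge4$ is even},
\end{cases}
\end{equation}
and we prove that no choice of faithful continuous representations does better,
even for Banach-Lie algebras; see Theorem~\ref{main} and
Corollary~\ref{main_cor}.

Three known facts form the background of this result.
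\begin{itemize}
\item Birkhoff's method \cite{Bi37} of truncating the enveloping algebra gives a
faithful representation in which all products of $N+1$ operators vanish. For an
algebra of class exactly $N$ this length is plainly minimal, so $N+1$ is the
natural benchmark. By \eqref{mN}, the powers of a single operator can be made to
vanish earlier whenever $N\ge2$.
\item The enveloping algebra has a canonical projection onto the Lie algebra,
given by universal Lie polynomials \cite{So68}, \cite[Ch.~3]{Re93}. Universal
formulas of this kind respect topologies. They were used in \cite{ESW17} to
topologize enveloping algebras, including those of nilpotent locally convex Lie
algebras.
\item Some Banach-Lie algebras have no faithful bounded representation on any
Banach space \cite{vES73}.
\end{itemize}
Quantitative work on Birkhoff's theorem in finite dimensions has mostly
concerned the dimension of the representation; see \cite{BEdG09} and
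\cite{BM11}. The condition $\pi(x)^m=0$ is instead a polynomial identity of the
representation $\pi$, also called a weak identity \cite{Dr21}, and one may ask
which other identities can be achieved.

Theorem~\ref{main}, our main result, gives the complete answer. We describe an
explicit ideal $\Ic_N$ of noncommutative polynomials, all of which are identities
of $\de\lambda_G$. We then construct a separable Banach-Lie algebra of class $N$
whose faithful continuous representations satisfy no identity outside $\Ic_N$.
The first part rests on the canonical projection, and the parity in \eqref{mN}
comes from the vanishing of Bernoulli numbers of odd index. For the second part
we put a norm on a central product of infinitely many copies of a given Lie
algebra. The norm is chosen so that, in every continuous representation,
averaging over the copies recovers the canonical projection. This construction
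was suggested by the symplectic Banach space of Kalton and Swanson \cite{KS82},
which is not a direct sum of two closed isotropic subspaces, although we use none
of their results.

The same construction bears on the broader problem of deciding which Banach-Lie
algebras have faithful bounded representations. Theorem~\ref{varieties} shows
that a system of Lie identities guarantees such a representation if and only if
it implies nilpotency. In particular, the Banach case of the theorem in
\cite{BB15} does not extend to solvable algebras, even of derived length two. Our
lower bounds depend on infinite dimensionality (Remark~\ref{finite}), and we do
not determine the optimal index for finite-dimensional Lie algebras.

\section{Main results}

\begin{notation}
The following conventions apply throughout.
\begin{itemize}
\item The ground field is $\KK\in\{\RR,\CC\}$, and locally convex spaces are
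Hausdorff. Brackets and products in locally convex algebras are jointly
continuous.
\item We fix $N\ge1$, and $\g$ is a locally convex Lie algebra with
$\g^{(N+1)}=\{0\}$, where $\g^{(1)}=\g$ and $\g^{(j+1)}=[\g,\g^{(j)}]$. The group
$G=(\g,\ast)$ is given by the Baker-Campbell-Hausdorff product.
\item As in \cite{BB15}, for functions $\phi$ on $\g$ we put
\[
(\lambda(x)\phi)(y)=\phi((-x)\ast y),\qquad
(\de\lambda(x)\phi)(y)=\frac{\de}{\de t}\Big\vert_{t=0}(\lambda(tx)\phi)(y).
\]
Let $\g^*$ be the topological dual of $\g$, and let $\Fc_G$ be the closed linear
span of $\lambda(G)\g^*$ in the space of continuous functions, with the topology
of uniform convergence on bounded sets. By \cite[Th.~2.13]{BB15}, restriction to
$\Fc_G$ gives faithful representations $\lambda_G$ of $G$ and $\de\lambda_G$
of~$\g$.
\item A representation $\pi$ of a locally convex Lie algebra on a locally convex
space $\Yc$ is called \emph{continuous} if $(x,w)\mapsto\pi(x)w$ is separately
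continuous. This includes the bounded representations on Banach spaces.
\item $\Rc=\KK\langle X_1,X_2,\dots\rangle$ is the free unital associative
algebra, viewed as the enveloping algebra of the free Lie algebra. The
homogeneous component of degree $n$ of $p\in\Rc$ is $p_n$. We call $p$ an
\emph{identity of a representation} $\pi$ if $p(\pi(x_1),\pi(x_2),\dots)=0$ for
all $x_1,x_2,\dots$ in the Lie algebra.
\item The Bernoulli numbers are defined by
$t/(1-\ee^{-t})=\sum_{k\ge0}B_kt^k/k!$. We have $B_k=0$ exactly when $k\ge3$ is
odd, and $\vert B_k\vert\ge 2\,k!/(2\pi)^k$ for even $k\ge2$.
\end{itemize}
\end{notation}

\begin{notation}
For a linear subspace $V$ of a Lie algebra $\mg$ and $k\ge1$, put
\[
\U^k(V)=\spa\{v^k\mid v\in V\}\subseteq\U(\mg),
\]
and put $\U^0(V)=\KK\one$. By polarization, $\U^k(V)$ is also the span of the
symmetrized products of $k$ elements of $V$. The Poincar\'e-Birkhoff-Witt theorem
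gives $\U(\mg)=\bigoplus_{k\ge0}\U^k(\mg)$. We write $u=\sum_k u^{[k]}$
accordingly, and
\[
\varrho\colon\U(\mg)\to\mg,\qquad \varrho(u)=u^{[1]},
\]
is the canonical projection. The antipode $S$ is the anti-automorphism of
$\U(\mg)$ with $Sx=-x$ for $x\in\mg$. It acts on $\U^k(\mg)$ as $(-1)^k$, so
$\varrho S=-\varrho$. Homomorphisms and representations of Lie algebras,
including $\ad$, are extended to enveloping algebras without change of notation.

The maps $u\mapsto u^{[k]}$ and $S$ commute with homomorphisms of Lie algebras.
On $\Rc$ they therefore commute with substitutions of Lie polynomials for the
variables, and they preserve the degree in each variable.
\end{notation}

The next lemma is classical (see \cite{So68} and \cite[Ch.~3]{Re93}). We recall
its proof in order to fix the signs.

\begin{lemma}\label{proj}
Let $\mg$ be a Lie algebra, $u\in\U(\mg)$ and $y\in\mg$. Then
\begin{equation}\label{bern}
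\varrho(yu-uy)=[y,\varrho(u)],\qquad
\varrho(uy)=\sum_{k\ge0}B_k\ad(u^{[k]})y .
\end{equation}
The multilinear map $\g^n\to\g$, $(x_1,\dots,x_n)\mapsto\varrho(x_1\cdots x_n)$,
is continuous, and it vanishes if $n>N$. Moreover
\begin{equation}\label{bch}
x_1\ast\cdots\ast x_r=\varrho(\ee^{x_1}\cdots\ee^{x_r})\qquad(x_1,\dots,x_r\in\g),
\end{equation}
where $\varrho$ is applied term by term to the expanded product.
\end{lemma}

\begin{proof}
The derivation $u\mapsto yu-uy$ preserves every $\U^k(\mg)$, which gives the
first formula. The element $\varrho(x_1\cdots x_n)$ is the value at
$(x_1,\dots,x_n)$ of the multilinear Lie polynomial $\varrho(X_1\cdots X_n)$.
This gives the assertions on continuity and vanishing.

As formal series, $\ee^{X_1}\cdots\ee^{X_r}=\sum_kH^k/k!$, where $H$ is the
Baker-Campbell-Hausdorff Lie series. The homogeneous components of $H^k$ lie in
$\U^k$. Hence $\varrho(\ee^{X_1}\cdots\ee^{X_r})=H$, which proves \eqref{bch}.
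For $r=2$, the part of $H$ that is linear in $X_2$ is
$\sum_k(B_k/k!)(\ad X_1)^kX_2$. Thus $\varrho(x^ky)=B_k(\ad x)^ky$ for
$x,y\in\mg$, and the second formula in \eqref{bern} follows by linearity.
\end{proof}

\begin{notation}\label{ideal}
Let $\Ic_N$ be the space of all $p\in\Rc$ such that
\[
p_n=0\ \text{ for }n\le N-2,\qquad Sp_{N-1}=-p_{N-1},\qquad
\varrho(p_{N-1})=\varrho(p_N)=0 .
\]
The two conditions on $p_{N-1}$ together say that
\begin{equation}\label{odd}
B_k\,p_{N-1}^{[k]}=0\quad\text{for all }k\ge0 .
\end{equation}
The elements of $\Ic_N$ have no constant term, and $\Ic_N$ contains all monomials
of degree greater than $N$. Since $X_1^k\in\U^k$, we have $X_1^N\in\Ic_N$ exactly
when $N\ge2$, and $X_1^{N-1}\in\Ic_N$ exactly when $N-1$ is odd and at least $3$.
Therefore
\begin{equation}\label{powers}
X_1^k\in\Ic_N\iff k\ge m(N).
\end{equation}
\end{notation}

\begin{lemma}\label{Tideal}
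The space $\Ic_N$ is a two-sided ideal of $\Rc$. It is invariant under
substituting arbitrary polynomials without constant term for the variables.
\end{lemma}

\begin{proof}
Let $p\in\Ic_N$ and $q=p_{N-1}$. The polynomials $pX_j$ and $X_jp$ have no terms
of degree less than $N$, and their components of degree $N$ are $qX_j$ and
$X_jq$. By \eqref{bern} and \eqref{odd} we have $\varrho(qX_j)=0$, and then
$\varrho(X_jq)=[X_j,\varrho(q)]=0$. So $\Ic_N$ is an ideal.

Let $a=(a_1,a_2,\dots)$ be a tuple of polynomials without constant term. Modulo
terms of degree at least $3$, write $a=a'+b+c$. Here the entries of $a'$ are
linear, those of $b$ are linear combinations of the $X_iX_j-X_jX_i$, and those of
$c$ are linear combinations of the $X_iX_j+X_jX_i$. For a tuple $d$, let $D(d)$
be the coefficient of $t$ in $q(a'+td)$. Then $p(a)$ has no terms of degree at
most $N-2$, and
\[
p(a)_{N-1}=q(a'),\qquad p(a)_N=p_N(a')+D(b)+D(c).
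\]
The entries of $a'$ and $a'+tb$ are Lie polynomials. Hence $S(q(a'))=-q(a')$, and
$\varrho$ annihilates $q(a')$, $p_N(a')$ and $D(b)$.

It remains to treat $D(c)$. Checking on monomials gives $S(q(d))=(Sq)(-Sd)$ for
every tuple $d$. Since $Sq=-q$, $Sa'=-a'$ and $Sc=c$, we obtain
\[
S(q(a'+tc))=-q(a'-tc).
\]
Thus $S(D(c))=D(c)$, and $\varrho S=-\varrho$ yields $\varrho(D(c))=0$.
\end{proof}

\begin{lemma}\label{regular}
For $x\in\g$ we have $\lambda_G(x)=\sum_{k=0}^N\de\lambda_G(x)^k/k!$. If
$p\in\Rc$ and the Lie polynomial $\varrho(apb)$ vanishes on $\g$ for all
$a,b\in\Rc$, then $p$ is an identity of $\de\lambda_G$.
\end{lemma}

\begin{proof}
Let $\phi=\lambda(g)\xi$ with $g\in G$ and $\xi\in\g^*$. Inversion in $G$ is the
change of sign, so \eqref{bch} gives
\begin{equation}\label{translate}
\begin{aligned}
(\lambda(t_1x_1)\cdots\lambda(t_nx_n)\phi)(y)
&=\xi\bigl((-g)\ast(-t_nx_n)\ast\cdots\ast(-t_1x_1)\ast y\bigr)\\
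&=-\xi\bigl(\varrho(\ee^{-y}\ee^{t_1x_1}\cdots\ee^{t_nx_n}\ee^{g})\bigr).
\end{aligned}
\end{equation}
In particular, $t\mapsto(\lambda(tx)\phi)(y)$ is a polynomial of degree at most
$N$. This property passes to linear combinations and pointwise limits, so it
holds for all $\phi\in\Fc_G$. Taylor's formula now gives the first assertion.
Lagrange interpolation gives constants $c_0,\dots,c_N$ with
$\de\lambda_G(x)=\sum_{j=0}^Nc_j\lambda_G(jx)$. Hence $\de\lambda_G(x)$ is
continuous for the topology of pointwise convergence on $\Fc_G$.

Differentiating \eqref{translate} once in each $t_j$ at $0$ and taking linear
combinations, we get
\[
\bigl(p(\de\lambda(x_1),\de\lambda(x_2),\dots)\lambda(g)\xi\bigr)(y)
=-\xi\bigl(\varrho(\ee^{-y}p(x_1,x_2,\dots)\ee^{g})\bigr)=0 .
\]
So $p(\de\lambda_G(x_1),\de\lambda_G(x_2),\dots)$ vanishes on
$\spa(\lambda(G)\g^*)$, and by the continuity just proved it vanishes on $\Fc_G$.
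\end{proof}

We turn to the lower bounds, all of which come from the following construction.
The averaging over signs in its proof is the usual device for extracting the
diagonal of a multilinear form.

\begin{lemma}\label{construction}
Let $\hg$ be a Lie algebra with a finite or countable basis, and assume that the
$\ell^1$-norm defined by this basis satisfies
$\Vert[x,y]\Vert\le\Vert x\Vert\,\Vert y\Vert$. Let $\hg=Z\oplus V$, where $Z$ is
central and both $Z$ and $V$ are spanned by basis vectors. Then there exist a
separable Banach-Lie algebra $\thg$ and injective homomorphisms
$\varphi_i\colon\hg\to\thg$, $i\ge1$, of norm at most $1$, with the following
properties.
\begin{enumerate}
\item The algebras $\hg$ and $\thg$ satisfy the same Lie identities.
\item All the $\varphi_i$ agree on $Z$, so we may regard $Z$ as a subspace of
$\thg$.
\item Let $z\in Z$ and $u\in z+\sum_{k\ge1}\U^k(V)$. If $\pi$ is a continuous
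representation of $\thg$ on a locally convex space $\Yc$, then for all $w\in\Yc$
and $\eta\in\Yc^*$,
\begin{equation}\label{average}
\eta(\pi(z)w)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n
\eta\bigl(\pi(\varphi_i(u))w\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The algebra.} Let $\kg$ be the quotient of the algebraic direct sum
$\bigoplus_{i\ge1}\hg$ by the central ideal
$\{(z_i)\mid z_i\in Z,\ \sum_iz_i=0\}$. Let $\varphi_i\colon\hg\to\kg$ be induced
by the $i$-th inclusion. These homomorphisms are injective and agree on $Z$.
Every $x\in\kg$ is uniquely a finite sum $x=x_0+\sum_{i\ge1}\varphi_i(x_i)$ with
$x_0\in Z$ and $x_i\in V$ for $i\ge1$. Put
\[
\Vert x\Vert_1=\sum_{i\ge0}\Vert x_i\Vert,\qquad
\Vert x\Vert_\infty=\max_{i\ge0}\Vert x_i\Vert .
\]
Since $[x,y]=\sum_{i\ge1}\varphi_i([x_i,y_i])$, we have
\begin{equation}\label{l1}
\Vert[x,y]\Vert_1\le\sum_{i\ge1}\Vert[x_i,y_i]\Vert .
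\end{equation}

\emph{The norm.} Choose a countable dense subset $\Delta$ of the closed unit ball
of $V$, and a sequence $(v_\nu)_{\nu\ge1}$ in $\Delta$ in which every element of
$\Delta$ occurs infinitely often. Put $n_\nu=2^{\nu!}$ for $\nu\ge0$, so that
$n_\nu=n_{\nu-1}^{\nu}$ for $\nu\ge1$. Define
$\Sigma_0=\{x\in\kg\mid\Vert x\Vert_1\le1\}$ and, for $\nu\ge1$,
\[
\Sigma_\nu=\Bigl\{\frac1{n_{\nu-1}}\sum_{i\in I}\varepsilon_i\varphi_i(v_\nu)
\Bigm| I\subseteq\{1,2,\dots\},\ \vert I\vert=n_\nu,\ \varepsilon_i=\pm1\Bigr\}.
\]
Let $\Vert\cdot\Vert$ be the Minkowski functional of the absolutely convex hull
of $\bigcup_{\nu\ge0}\Sigma_\nu$. Then
$\Vert x\Vert_\infty\le\Vert x\Vert\le\Vert x\Vert_1$. So $\Vert\cdot\Vert$ is a
norm on $\kg$, and each $\varphi_i$ has norm at most $1$.

We claim that $\Vert[x,y]\Vert_1\le1$ for $x\in\Sigma_\mu$ and $y\in\Sigma_\nu$.
We may assume $\mu\le\nu$.
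\begin{itemize}
\item If $\mu=0$, then \eqref{l1} gives
$\Vert[x,y]\Vert_1\le\Vert x\Vert_1\Vert y\Vert_\infty\le1$.
\item If $\mu=\nu\ge1$, then all $x_i$ and $y_i$ are multiples of $v_\nu$, so
$[x,y]=0$.
\item If $1\le\mu<\nu$, then \eqref{l1} gives
$\Vert[x,y]\Vert_1\le n_\mu/(n_{\mu-1}n_{\nu-1})\le1$.
\end{itemize}
This proves the claim. By bilinearity,
$\Vert[x,y]\Vert\le\Vert[x,y]\Vert_1\le\Vert x\Vert\,\Vert y\Vert$ on $\kg$. The
completion $\thg$ of $(\kg,\Vert\cdot\Vert)$ is thus a separable Banach-Lie
algebra containing a copy of $\hg$. Lie identities pass to direct sums, quotients
and completions, so (1) and (2) hold.

\emph{The averages.} Let $k\ge1$ and let $T$ be a bounded $k$-linear form on
$\thg$. We show that
\begin{equation}\label{diagonal}
\lim_{n\to\infty}\frac1n\sum_{i=1}^nT(\varphi_i(v),\dots,\varphi_i(v))=0
\qquad(v\in V).
\end{equation}
Since the $\varphi_i$ have norm at most $1$, homogeneity and approximation reduce
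this to $v\in\Delta$. Take $\nu$ with $v_\nu=v$ and a set $I$ of $n_\nu$ indices.
Let $\varepsilon_{ji}$, for $1\le j<k$ and $i\in I$, be independent uniform random
signs, and put $\varepsilon_{ki}=\prod_{j<k}\varepsilon_{ji}$, an empty product
being $1$. The expectation of $\varepsilon_{1i_1}\cdots\varepsilon_{ki_k}$ is $1$
if $i_1=\dots=i_k$, and $0$ otherwise. The vectors
$s_j=n_{\nu-1}^{-1}\sum_{i\in I}\varepsilon_{ji}\varphi_i(v)$ belong to
$\Sigma_\nu$, and so
\[
\Bigl\vert\sum_{i\in I}T(\varphi_i(v),\dots,\varphi_i(v))\Bigr\vert
=n_{\nu-1}^k\,\bigl\vert\mathbb E\,T(s_1,\dots,s_k)\bigr\vert
\le n_{\nu-1}^k\Vert T\Vert .
\]
Split $\{1,\dots,n\}$ into sets of size $n_\nu$ and a remainder of smaller size.
The average in \eqref{diagonal} then has absolute value at most
$(n_{\nu-1}^{k-\nu}+n_\nu/n)\Vert T\Vert$. Let first $n\to\infty$, and then
$\nu\to\infty$ along the indices with $v_\nu=v$. This proves \eqref{diagonal}.

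In the situation of (3), the form
$T(y_1,\dots,y_k)=\eta(\pi(y_1)\cdots\pi(y_k)w)$ is separately continuous on the
Banach space $\thg$. It is therefore bounded, by the uniform boundedness
principle. By \eqref{diagonal}, the terms of $u$ in $\U^k(V)$ contribute $0$ to
the limit in \eqref{average}. The term $z$ contributes $\eta(\pi(z)w)$.
\end{proof}

\begin{lemma}\label{graded}
Let $\hg=\hg_1\oplus\cdots\oplus\hg_n$ be a finite-dimensional graded Lie algebra.
There is a separable Banach-Lie algebra $\thg$, satisfying the same Lie
identities as $\hg$, with the following property. If $p\in\Rc$ is homogeneous of
degree $n$ and is an identity of some faithful continuous representation of
$\thg$, then the Lie polynomial $\varrho(p)$ vanishes on $\hg_1$.
\end{lemma}

\begin{proof}
Take a homogeneous basis of $\hg$. After multiplying it by a small positive
number, we can apply Lemma~\ref{construction} with $Z=\hg_n$ and
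$V=\hg_1\oplus\cdots\oplus\hg_{n-1}$.

Let $x_1,x_2,\ldots\in\hg_1$ and $u=p(x_1,x_2,\dots)\in\U(\hg)$. Then $u$ has
degree $n$ for the induced grading, and each $\U^k(\hg)$ is a graded subspace.
Hence $u^{[k]}$ is a linear combination of symmetrized products of $k$
homogeneous elements whose degrees add up to $n$. It follows that $u^{[0]}=0$,
$\varrho(u)\in Z$, and $u^{[k]}\in\U^k(V)$ for $k\ge2$.

If $p$ is an identity of the faithful continuous representation $\pi$, then
$\pi(\varphi_i(u))=0$ for all $i$. By \eqref{average} and the Hahn-Banach
theorem, $\pi(\varrho(u))=0$. So $\varrho(p)(x_1,x_2,\dots)=\varrho(u)=0$.
\end{proof}

We can now prove the main result. Recall that $m(N)$ is given by \eqref{mN} and
$\Ic_N$ by Notation~\ref{ideal}.

\begin{theorem}\label{main}
Let $N\ge1$.
\begin{enumerate}
\item\label{main1}
For every locally convex Lie algebra $\g$ of class at most $N$, the polynomials
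in $\Ic_N$ vanish identically on the non-unital associative algebra generated by
$\de\lambda_G(\g)$. In particular, the faithful representations $\de\lambda_G$
and $\lambda_G$ satisfy
\[
\de\lambda_G(x)^{m(N)}=0,\qquad(\lambda_G(x)-\one)^{m(N)}=0\qquad(x\in\g).
\]
\item\label{main2}
Every such $\g$ is topologically isomorphic to a complemented Lie subalgebra of a
locally convex associative algebra $\Ac$ on which the polynomials in $\Ic_N$
vanish identically. In particular $\Ac^{N+1}=\{0\}$, and $a^{m(N)}=0$ for all
$a\in\Ac$. If $\g$ is a Banach-Lie algebra, then $\Ac$ can be taken to be a
Banach algebra.
\item\label{main3}
There is a separable Banach-Lie algebra of class $N$ such that every identity of
any of its faithful continuous representations belongs to $\Ic_N$. In particular,
none of these representations satisfies $\pi(x)^{m(N)-1}=0$ for all $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
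\eqref{main1}
For $q\in\Ic_N$, the Lie polynomial $\varrho(q)$ has only terms of degree greater
than $N$, so it vanishes on $\g$. As $\Ic_N$ is an ideal, Lemma~\ref{regular}
shows that its elements are identities of $\de\lambda_G$. By the invariance under
substitutions in Lemma~\ref{Tideal}, they vanish on the whole algebra generated
by $\de\lambda_G(\g)$. This algebra contains $\lambda_G(x)-\one$ by
Lemma~\ref{regular}, and it remains to apply \eqref{powers}.

\eqref{main2}
Let $\Tc=\bigoplus_{n=1}^N\g^{\otimes n}$ be the truncated tensor algebra, in
which products of degree greater than $N$ are zero. With the projective tensor
topologies it is a locally convex algebra. By Lemma~\ref{proj}, the formula
$\ell(x_1\otimes\cdots\otimes x_n)=\varrho(x_1\cdots x_n)$ defines a continuous
linear map $\ell\colon\Tc\to\g$. Since $\varrho$ annihilates products of more
than $N$ elements of $\g$, we have
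\begin{equation}\label{ell}
\ell(q(x_1,x_2,\dots))=\varrho(q(x_1,x_2,\dots))\qquad(x_1,x_2,\ldots\in\g)
\end{equation}
for every $q\in\Rc$ without constant term. Here $q$ is evaluated in $\Tc$ on the
left and in $\U(\g)$ on the right. The set
\[
\Kc=\{u\in\Tc\mid\ell(aub)=0\text{ for all }a,b\in\KK\one\oplus\Tc\}
\]
is a closed ideal contained in $\ker\ell$. So $\Ac=\Tc/\Kc$ is a locally convex
algebra, and $\ell$ induces a continuous linear map $\bar\ell\colon\Ac\to\g$.

By \eqref{ell}, $x\otimes y-y\otimes x-[x,y]\in\Kc$ for $x,y\in\g$. Hence the
natural map $\iota\colon\g\to\Ac$ is a continuous homomorphism of Lie algebras.
Since $\bar\ell\circ\iota=\id_\g$, it is a topological embedding with
complemented range.

Let $p\in\Ic_N$, $u_1,u_2,\ldots\in\Tc$ and $a,b\in\KK\one\oplus\Tc$. By
Lemma~\ref{Tideal}, the element $a\,p(u_1,u_2,\dots)\,b$ has the form
$q(x_1,x_2,\dots)$ with $q\in\Ic_N$ and $x_j\in\g$. By \eqref{ell} it is
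annihilated by $\ell$. Thus $p$ vanishes on $\Ac$. If $\g$ is a Banach-Lie
algebra, then $\Ac$ is a normed algebra, and both $\bar\ell$ and the identities
extend to its completion.

\eqref{main3}
Apply Lemma~\ref{graded} to the free nilpotent Lie algebra $\hg$ of class $N$ on
$N$ generators. Let $\Jc$ be the set of identities of a faithful continuous
representation of $\thg$. It is an ideal of $\Rc$ containing no nonzero constant.
It is invariant under permuting and rescaling the variables, so it contains the
multihomogeneous components of its elements. It therefore suffices to show that
every multihomogeneous $p\in\Jc$ of degree $n$, with $1\le n\le N$, lies in
$\Ic_N$.

Suppose that $n=N$. Then $p$ involves at most $N$ variables. By
Lemma~\ref{graded}, $\varrho(p)$ vanishes when these are replaced by distinct
free generators of $\hg$. As $\varrho(p)$ is homogeneous of degree $N$, this
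means that $\varrho(p)=0$, that is, $p\in\Ic_N$.

Suppose that $n=N-1$, and let $Y$ be a variable not occurring in $p$. Then
$pY\in\Jc$. The previous case and \eqref{bern} give
\[
0=\varrho(pY)=\ad(q)Y,\qquad\text{where }q=\sum_kB_kp^{[k]}.
\]
The variable $Y$ does not occur in $q$, so the terms of $\ad(q)Y$ that end in $Y$
add up to $qY$. Hence $q=0$. This gives \eqref{odd}, so $p\in\Ic_N$.

Finally, suppose that $1\le n\le N-2$ and $p\ne0$. Put $q=pX_1^{N-2-n}$ and let
$Y$ be a variable not occurring in $q$. The previous case applies to $qY$ and
gives $S(qY)=-qY$, that is, $Y\,S(q)=qY$. This is impossible, because $qY\ne0$
and none of its monomials begins with $Y$.

The last assertion follows from \eqref{powers}.
\end{proof}

Recall that a Lie algebra is \emph{metabelian} if its derived algebra is abelian.

\begin{corollary}\label{main_cor}
Every Banach-Lie algebra $\g$ of class at most $N$ has a bounded representation
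$\pi$ on a Banach space which is a topological embedding and satisfies
$\pi(x)^{m(N)}=0$ for all $x\in\g$. The group $G$ has a faithful norm continuous
representation $\Pi$ on the same space with $(\Pi(x)-\one)^{m(N)}=0$ for all
$x\in G$. Neither exponent can be lowered, even if $\g$ is separable and
metabelian and $\pi$ is only required to be a faithful continuous representation
on a locally convex space.
\end{corollary}

\begin{proof}
Take the Banach algebra $\Ac$ of Theorem~\ref{main}\eqref{main2}, and let
$\pi(x)$ be left multiplication by $\iota(x)$ on $\KK\one\oplus\Ac$. Since
$x=\bar\ell(\pi(x)\one)$, the map $\pi$ is a topological embedding. As $\Ac$ is
nilpotent, $\Pi(x)=\ee^{\pi(x)}$ defines an injective norm continuous
homomorphism on $G$. Both $\pi(x)$ and $\Pi(x)-\one$ are left multiplications by
elements of $\Ac$, so their $m(N)$-th powers vanish.

For $N\le2$ the exponent $2$ is minimal for every nonzero $\g$. Let $N\ge3$ and
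$k=m(N)-1$, so that $k$ is even and $2\le k\le N-1$. Let $\hg$ have the basis
$h,f_1,\dots,f_{k+1}$, the nonzero brackets of basis vectors being
$[h,f_j]=-[f_j,h]=f_{j+1}$ for $j\le k$. This algebra is metabelian of class
$k+1\le N$, and it is graded by $\deg h=1$, $\deg f_j=j$. The Lie polynomial
$\varrho(X_1^kX_2)$ takes the value $B_kf_{k+1}\ne0$ at $(h,f_1)$. By
Lemma~\ref{graded}, no faithful continuous representation of $\thg$ has the
identity $X_1^kX_2$. Hence none has the identity $X_1^k$.

A faithful norm continuous representation of the group $(\thg,\ast)$ has the form
$\Pi(x)=\ee^{\pi(x)}$ with $\pi$ faithful and bounded. If $(\Pi(x)-\one)^k=0$ for
all $x$, then $\pi(x)^k=\lim_{t\to0}t^{-k}(\Pi(tx)-\one)^k=0$ for all $x$, which
we have just excluded.
\end{proof}

We next show that the hypothesis of nilpotency is optimal as well. A
\emph{variety} is the class of all Lie algebras over $\KK$ that satisfy a given
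set of Lie identities. A \emph{continuous inverse algebra} is a unital locally
convex algebra whose group of units is open and whose inversion is continuous.
Unital Banach algebras are examples. We will use Zel'manov's theorem \cite{Ze88}:
a Lie algebra over a field of characteristic zero that satisfies an identity
$(\ad x)^ny=0$, for some fixed $n$, is nilpotent.

\begin{theorem}\label{varieties}
There is a separable metabelian Banach-Lie algebra that has no injective
continuous homomorphism into a continuous inverse algebra. Moreover, the
following conditions on a variety $\Vc$ are equivalent.
\begin{enumerate}
\item\label{var1} For some $N$, all members of $\Vc$ have class at most $N$.
\item\label{var2} Every Banach-Lie algebra in $\Vc$ has a faithful bounded
representation on a Banach space.
\item\label{var3} Every separable Banach-Lie algebra in $\Vc$ has an injective
continuous homomorphism into a continuous inverse algebra.
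\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hg$ have the basis $h,e_0,e_1,\dots$, the nonzero brackets of basis vectors
being $[h,e_j]=-[e_j,h]=e_{j-1}$ for $j\ge1$. Apply Lemma~\ref{construction} with
$Z=\KK e_0$ and with $V$ spanned by the other basis vectors. The resulting
algebra $\thg$ is metabelian.

Grade $\hg$ by $\deg h=(1,0)$ and $\deg e_j=(-j,1)$. The element
$h^ke_k\in\U(\hg)$ has degree $(0,1)$, so it is a linear combination of the
symmetrizations of the monomials $h^je_j$, $j\ge0$. For $j\ge1$ these lie in
$\U^{j+1}(V)$, and $\varrho(h^ke_k)=B_ke_0$ by \eqref{bern}. Therefore
\begin{equation}\label{shift}
h^ke_k\in B_ke_0+\sum_{j\ge2}\U^j(V).
\end{equation}

Let $\psi\colon\thg\to\Bc$ be a continuous homomorphism into a continuous inverse
algebra. The complexification of a real continuous inverse algebra is again one
\cite{Gl02}, so we may assume that $\Bc$ is complex. Let $\eta$ be a continuous
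$\KK$-linear functional on $\Bc$, and choose a continuous seminorm $\sigma$ on
the complex space $\Bc$ with $\vert\eta(ab)\vert\le\sigma(a)\sigma(b)$.

We need a standard bound on powers. Choose a balanced neighborhood $W$ of $0$ and
a constant $C$ such that $\one-a$ is invertible and $\sigma((\one-a)^{-1})\le C$
for $a\in W$. Let $a\in W$ and let $\theta$ be a complex linear functional with
$\vert\theta\vert\le\sigma$. The function
$\zeta\mapsto\theta((\one-\zeta a)^{-1})$ is holomorphic and bounded by $C$ on
the unit disc, and its Taylor coefficients are the numbers $\theta(a^k)$. The
Cauchy estimates and the Hahn-Banach theorem give $\sigma(a^k)\le C$. Hence there
is $R>0$ such that $\sigma(\psi(x)^k)\le CR^k$ whenever $\Vert x\Vert\le1$ and
$k\ge1$.

Apply \eqref{average} and \eqref{shift} to the representation of $\thg$ on $\Bc$
by left multiplication, with $w=\one$. We obtain
\[
\vert B_k\vert\,\vert\eta(\psi(e_0))\vert
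\le\sup_i\bigl\vert\eta\bigl(\psi(\varphi_i(h))^k\,\psi(\varphi_i(e_k))\bigr)\bigr\vert
\le C^2R^{k+1}.
\]
Since $\vert B_k\vert^{1/k}\to\infty$ along the even integers,
$\eta(\psi(e_0))=0$. As $\eta$ was arbitrary, $\psi(e_0)=0$, and $\psi$ is not
injective. This proves the first assertion.

Corollary~\ref{main_cor} shows that \eqref{var1} implies \eqref{var2}, and
\eqref{var2} clearly implies \eqref{var3}. Assume \eqref{var3}. Then
$\thg\notin\Vc$, so $\hg\notin\Vc$, and we conclude by a well-known argument. In
characteristic zero a variety is defined by its multilinear identities. Thus some
multilinear identity $f(X_1,\dots,X_n)$ of $\Vc$ is nonzero on a tuple of basis
vectors of $\hg$. If $n=1$, then $\Vc$ contains only the zero algebra. If
$n\ge2$, then exactly one entry of the tuple differs from $h$, because the $e_j$
span an abelian ideal. Substitute $Y$ for the corresponding variable of $f$ and
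$X$ for all the others. The result is a Lie polynomial of degree $n$ that is
linear in $Y$, so it equals $c(\ad X)^{n-1}Y$, and $c\ne0$. Zel'manov's theorem,
applied to the free algebra of $\Vc$ on countably many generators, now gives
\eqref{var1}.
\end{proof}

\begin{remark}
The representation $\de\lambda_G$ is also optimal within each variety $\Vc$ of
class at most $N$. For $1\le n\le N$, take the free algebra of $\Vc$ on $n$
generators, factor out the components of degree greater than $n$, and apply
Lemma~\ref{graded}. The direct sum of the resulting $N$ Banach-Lie algebras
belongs to $\Vc$. Let $p$ be an identity of one of its faithful continuous
representations, and let $a,b\in\Rc$. Applying Lemma~\ref{graded} to the
multihomogeneous components of $apb$ shows that $\varrho(apb)$ is an identity of
$\Vc$. By Lemma~\ref{regular}, $p$ is an identity of $\de\lambda_G$ for every
locally convex $\g\in\Vc$.
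\end{remark}

\begin{remark}\label{finite}
If $N\ge5$ is odd and $\dim\g<\infty$, then $\g$ has a faithful
finite-dimensional representation with $\pi(x)^{N-1}=0$ for all $x$. For these
$N$, the algebra in Theorem~\ref{main}\eqref{main3} must therefore be
infinite-dimensional.

To see this, choose a linear projection $P$ of $\g$ onto $\g^{(N-2)}$. Put
$b_k=B_k/k!$ and
\[
F(y)=y-\frac{b_{N-1}}{b_{N-3}}(\ad y)^2Py\qquad(y\in\g).
\]
For $x,y\in\g$ write $y(t)=(tx)\ast y=\sum_{j=0}^{N-1}t^jy_j$. For $j\ge2$ we have
$y_j\in b_j(\ad x)^jy+\g^{(j+2)}$, so $Py_j=y_j$ for $j\ge N-3$. On $\g^{(N-2)}$
the operator $(\ad y(t))^2$ equals $(\ad(tx+y))^2$, and it annihilates
$\g^{(N-1)}$. Hence $(\ad y(t))^2Py(t)$ has degree at most $N-1$ in $t$, and its
coefficient of $t^{N-1}$ is $b_{N-3}(\ad x)^{N-1}y$. Since
$y_{N-1}=b_{N-1}(\ad x)^{N-1}y$, the polynomial $F((tx)\ast y)$ has degree at
most $N-2$ in $t$. The same holds for $F(g\ast(tx)\ast y)$, because
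$g\ast(tx)\ast y=(t\,\ee^{\ad g}x)\ast(g\ast y)$.

Thus $\de\lambda(x)^{N-1}=0$ on the span of the left translates of the functions
$\xi\circ F$, $\xi\in\g^*$. This invariant space consists of polynomials of
bounded degree, so it is finite-dimensional. The representation on it is
faithful, since $(\de\lambda(x)(\xi\circ F))(0)=-\xi(x)$. The argument does not
carry over to Banach-Lie algebras, where the closure of $\g^{(N-2)}$ need not be
the range of a bounded projection.
\end{remark}

\begin{thebibliography}{BEdG09}

\bibitem[BB15]{BB15}
I.~Belti\c t\u a, D.~Belti\c t\u a,
Faithful representations of infinite-dimensional nilpotent Lie algebras.
\textit{Forum Math.} \textbf{27} (2015), 255--267; arXiv:1108.5563.

\bibitem[Bi37]{Bi37}
G.~Birkhoff,
Representability of Lie algebras and Lie groups by matrices.
\textit{Ann. of Math. (2)} \textbf{38} (1937), 526--532.

\bibitem[BEdG09]{BEdG09}
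D.~Burde, B.~Eick, W.~de Graaf,
Computing faithful representations for nilpotent Lie algebras.
\textit{J. Algebra} \textbf{322} (2009), 602--612.

\bibitem[BM11]{BM11}
D.~Burde, W.A.~Moens,
Faithful Lie algebra modules and quotients of the universal enveloping algebra.
\textit{J. Algebra} \textbf{325} (2011), 440--460.

\bibitem[Dr21]{Dr21}
V.~Drensky,
Weak polynomial identities and their applications.
\textit{Commun. Math.} \textbf{29} (2021), 291--324; arXiv:2007.13634.

\bibitem[ESW17]{ESW17}
C.~Esposito, P.~Stapor, S.~Waldmann,
Convergence of the Gutt star product.
\textit{J. Lie Theory} \textbf{27} (2017), 579--622.

\bibitem[vES73]{vES73}
W.T.~van Est, S.~\'Swierczkowski,
The path functor and faithful representability of Banach Lie algebras.
\textit{J. Austral. Math. Soc.} \textbf{16} (1973), 54--69.

\bibitem[Gl02]{Gl02}
H.~Gl\"ockner,
Algebras whose groups of units are Lie groups.
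\textit{Studia Math.} \textbf{153} (2002), 147--177.

\bibitem[KS82]{KS82}
N.J.~Kalton, R.C.~Swanson,
A symplectic Banach space with no Lagrangian subspaces.
\textit{Trans. Amer. Math. Soc.} \textbf{273} (1982), 385--392.

\bibitem[Ne06]{Ne06}
K.-H.~Neeb,
Towards a Lie theory of locally convex groups.
\textit{Jpn. J. Math.} \textbf{1} (2006), 291--468.

\bibitem[Re93]{Re93}
C.~Reutenauer,
\textit{Free Lie Algebras}.
London Math. Soc. Monographs (N.S.) 7, Oxford University Press, 1993.

\bibitem[So68]{So68}
L.~Solomon,
On the Poincar\'e-Birkhoff-Witt theorem.
\textit{J. Combinatorial Theory} \textbf{4} (1968), 363--375.

\bibitem[Ze88]{Ze88}
E.I.~Zel'manov,
On Engel Lie algebras.
\textit{Siberian Math. J.} \textbf{29} (1988), 777--781.

\end{thebibliography}

\end{document}
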